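\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{Finding trees in vertex expanders in polynomial time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that for every $\Delta$ there exists $C$ with the following property. In a regular graph in which each set $X$ of at most $2n$ vertices has at least $C|X|$ neighbors, any given $n$-vertex tree of maximum degree at most $\Delta$ can be found in expected polynomial time. For arbitrary graphs we give a deterministic polynomial-time algorithm, provided that sets of up to $n^{1+\varepsilon}$ vertices expand. We also find almost spanning trees deterministically in all graphs without large bipartite holes. These results are algorithmic versions of theorems of Friedman and Pippenger and of Haxell, and they need neither the spectral gap nor the robust expansion required by earlier algorithms.
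\end{abstract}

\section{Introduction}

Expansion is one of the most useful conditions for finding large subgraphs of a sparse graph. For a graph $G$ and $X\subseteq V(G)$, let $\Gamma_G(X)$ be the set of vertices with a neighbor in $X$. We call a nonempty graph $G$ \emph{$(s,d)$-expanding} if $|\Gamma_G(X)|\ge d|X|$ whenever $|X|\le s$, and we write $\mathcal{T}(n,\Delta)$ for the set of $n$-vertex trees in which no degree exceeds $\Delta$. Beck \cite{Beck} used long paths in expanding graphs to bound the size-Ramsey number of a path. In 1987, Friedman and Pippenger passed from paths to trees.

\begin{theorem}[\cite{FP}]\label{thm:FP}
Every $(2n-2,\Delta+1)$-expanding graph contains every $T\in\mathcal{T}(n,\Delta)$.
\end{theorem}

Haxell \cite{Haxell} adapted the argument to much larger trees, and these results led to almost spanning trees in sparse random graphs and expanders \cite{AKS,BCPS,JKS}. The technique is now known as the extendability method. It is central, for instance, to the work of Montgomery \cite{Montgomery} on spanning trees in random graphs.

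However, the proof of Theorem \ref{thm:FP} does not say how to find the tree efficiently. It adds one leaf at a time, and each choice has to preserve an inequality for every set of at most $2n-2$ vertices. The problem of making the theorem algorithmic was taken up by Dellamonica and Kohayakawa \cite{DK}. Using an online matching algorithm of Aggarwal et al.\ \cite{ABCRSS}, they found trees in polynomial time in subgraphs that contain a positive fraction of the edges of a good spectral expander. Dragani\'c, Krivelevich and Nenadov \cite{DKN} extended this approach to allow the removal of leaves. Bauwens and Zimand \cite{BZ} gave efficient strategies for a related matching game in bipartite vertex expanders, where a vertex may be used logarithmically many times.

The tree embedding algorithms of \cite{DK,DKN} rest on a robust form of expansion: a set must still expand after an adversary deletes half of the edges at each of its vertices. This does not follow from vertex expansion, even for regular graphs. If we add a spanning union of large disjoint cliques to an expanding graph of bounded degree, then vertex expansion is retained, while robust expansion and the spectral gap are destroyed. To our knowledge, no polynomial-time algorithm was known for regular graphs with large constant vertex expansion.

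Our main result provides one.

\begin{theorem}\label{thm:main}
For each $\Delta\ge2$, there exist $C>0$ and a randomized algorithm such that the following holds for all $n\in\mathbb N$ and $D\ge2$. Let $G$ be a $(2n,C\log D)$-expanding graph with
\[
\Delta(G)\le D\,\delta(G)\qquad\text{or}\qquad |V(G)|\le Dn.
\]
Given $G$ and $T\in\mathcal{T}(n,\Delta)$, the algorithm finds a copy of $T$ in $G$ in expected polynomial time.
\end{theorem}

Thus, up to the value of the expansion constant, Theorem \ref{thm:FP} is algorithmic for regular graphs of any degree, and for graphs of order linear in $n$. We can drop both the extra assumption and the randomness if slightly larger sets expand.

\begin{theorem}\label{thm:general}
For each $\varepsilon>0$ there exists $C>0$ such that the following holds for every $\Delta\ge2$ and sufficiently large $n$. There is a deterministic polynomial-time algorithm which, given a graph $G$, a vertex $x$ and a rooted tree $T\in\mathcal{T}(n,\Delta)$, finds either a copy of $T$ rooted at $x$ or a set showing that $G$ is not $(n^{1+\varepsilon},C\Delta)$-expanding.
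\end{theorem}

For almost spanning trees, the natural hypothesis concerns pairs of large sets.

\begin{definition}[\cite{MY}]
An \emph{$(m,m)$-bipartite-hole} in a graph is a pair of disjoint sets of $m$ vertices with no edge between them.
\end{definition}

It is a standard consequence of Haxell's theorem that an $n$-vertex graph with no such hole contains every tree of maximum degree at most $\Delta$ on $n-O(\Delta m)$ vertices (see \cite{BCPS,JKS,Montgomery}). McDiarmid and Yolov \cite{MY} gave an algorithm that returns either a Hamilton cycle or a certificate made of bipartite holes. We obtain an algorithm of this kind for trees.

\begin{theorem}\label{thm:holes}
For each $\Delta\ge2$, there exist $C>0$ and a deterministic polynomial-time algorithm which, given an $n$-vertex graph $G$, an integer $m\ge1$ and a tree $T$ with $\Delta(T)\le\Delta$ and at most $n-Cm$ vertices, finds either a copy of $T$ or an $(m,m)$-bipartite-hole in $G$.
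\end{theorem}

A loss linear in $m$ is necessary, as shown by a clique together with $m-1$ isolated vertices.

\section{Proof strategy and Preliminaries}

\subsection{Notation}

We write $v(G)=|V(G)|$, and $\log$ is the natural logarithm. A graph is also viewed as the digraph containing both orientations of each edge. For a digraph $H$, let $\Gamma_H(X)$ be the set of out-neighbors of vertices of $X$. This set may meet $X$. The subscript is dropped when it is the host graph $G$.

Rooted trees are directed away from the root. The \emph{depth} of a vertex is its distance from the root, and $T_v$ is the subtree of $T$ formed by $v$ and its descendants. The parameters $\Delta\ge2$ and $\varepsilon$ are treated as constants in all running times. We make no attempt to optimize constants.

\subsection{Matchings, Holes and Resampling}

The first fact is Hall's theorem, applied after replacing each vertex of $Y$ by $d$ copies.

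\begin{fact}\label{fact:hall}
Given $Y,A\subseteq V(G)$ and $d\in\mathbb N$, one can find in polynomial time either pairwise disjoint sets $\Sigma(z)\subseteq\Gamma(z)\cap A$ of size $d$, for $z\in Y$, or a set $Z\subseteq Y$ with $|\Gamma(Z)\cap A|<d|Z|$.
\end{fact}

The second fact holds because no edge joins $Z$ to $A\setminus(Z\cup\Gamma(Z))$.

\begin{fact}\label{fact:hole}
Given $Z,A\subseteq V(G)$ with $|Z|\ge m$ and $|A|\ge|\Gamma(Z)\cap A|+|Z|+m$, one can find an $(m,m)$-bipartite-hole in polynomial time.
\end{fact}

We shall also use the algorithmic local lemma of Moser and Tardos.

\begin{theorem}[\cite{MT}]\label{thm:MT}
Let $\mathcal E$ be a finite family of events, each determined by a subset of a finite set of independent random variables. Write $E\sim E'$ if $E\ne E'$ and their subsets meet. Suppose that $\mu:\mathcal E\to(0,1)$ satisfies
\[
\mathbb P[E]\le\mu(E)\prod_{E'\sim E}(1-\mu(E'))\quad\text{for all }E\in\mathcal E.
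\]
Sample all the variables and, while some event of $\mathcal E$ holds, choose such an event arbitrarily and resample its variables. Then the expected number of resamplings is at most $\sum_{E\in\mathcal E}\mu(E)/(1-\mu(E))$.
\end{theorem}

\subsection{Proof Overview}

We do not try to preserve the expansion of all small sets. Instead, each embedded vertex whose children are still missing keeps a \emph{reserve}, that is, a tree of possible continuations with large degrees and logarithmic depth. To make progress, we grow new trees from the leaves of a reserve, prune it, and embed a few levels of $T$ near its root. Growing surplus branches and later discarding them is the idea behind Johannsen's roll-back method (see \cite{DKN,Montgomery}), and trees of alternatives prepared in advance also appear in \cite{Draganic}.

The new trees have logarithmic depth, and we build them by a variant of the push--relabel algorithm of Goldberg and Tarjan \cite{GT}. We cannot ask them to avoid the old reserve, since it is so large that it could block a fatal number of its own leaves. We therefore split the children of each vertex of the reserve into pairs, and allow the new trees to take one vertex from each pair. This costs only a factor of two in the expansion and in the degrees, and it leads to Theorem \ref{thm:general}.

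A reserve with $s$ vertices tolerates the loss of only about $s^{1-\varepsilon}$ leaves, which is too little when $T$ has linear size. For such trees we use two disjoint sets $A$ and $B$. Nearly all of $T$ goes into $B$, while $A$ is kept almost empty and provides short routes out of the set of vertices whose neighbors in $B$ are exhausted. This gives our key lemma, which is proved in Section \ref{sec:key}.

\begin{lemma}\label{lem:key}
For each $\Delta\ge2$ there exists $C_0\in\mathbb N$ such that the following holds for every integer $m\ge C_0$. Let $G$ be a graph, let $A,B\subseteq V(G)$ be disjoint, let $x\in V(G)$, and let $T$ be a rooted tree with $\Delta(T)\le\Delta$ and $v(T)\le m^{10/9}$. Then one can find, deterministically and in time polynomial in $v(G)+m$, one of the following:
\begin{itemize}
\item[\rm(i)] an embedding of $T$ that maps the root to $x$ and all other vertices into $A\cup B$;
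\item[\rm(ii)] a set $Z\subseteq A\cup B\cup\{x\}$ with $1\le|Z|\le m$ and $|\Gamma(Z)\cap A|\le C_0|Z|$;
\item[\rm(iii)] a set $Z$ with $m\le|Z|\le2m$ and $|\Gamma(Z)\cap B|\le v(T)+C_0|Z|$.
\end{itemize}
\end{lemma}

The assumption involving $D$ in Theorem \ref{thm:main} serves only to obtain suitable sets $A$ and $B$. We do not know whether it can be removed while keeping the range $2n$.

\section{Proofs of the main theorems}

Here we deduce Theorems \ref{thm:main} and \ref{thm:holes} from Lemma \ref{lem:key}. Theorem \ref{thm:general} is proved in Section \ref{sec:general}.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $C_0$ be given by Lemma \ref{lem:key}, choose $C$ sufficiently large in terms of $C_0$, and put $d=C\log D$. Expansion implies that $\delta(G)\ge d$ and $v(G)>2n$. If $n<C_0$, then $T$ can be embedded greedily, so assume that $n\ge C_0$.

Place each vertex in $A$ or in $B$ independently with probability $1/2$. Call a set $Z$ with $1\le|Z|\le2n$ \emph{bad} if
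\[
\min\{|\Gamma(Z)\cap A|,\,|\Gamma(Z)\cap B|\}\le(C_0+2)|Z|.
\]
Since $|\Gamma(Z)|\ge d|Z|\ge4(C_0+2)|Z|$, Chernoff's inequality gives
\begin{equation}\label{eq:bad}
\mathbb P[Z\text{ is bad}]\le2e^{-|\Gamma(Z)|/16}.
\end{equation}
We describe an algorithm for each of the two assumptions. Neither needs to know $D$, so they may be run side by side.

\medskip
\noindent\textbf{Case 1.} $\Delta(G)\le D\delta$, where $\delta=\delta(G)$.

Call a set \emph{linked} if it is connected in the auxiliary graph that joins two vertices whenever they have a common neighbor in $G$. Let $\mathcal Z$ be the family of linked sets $Z$ with $1\le|Z|\le2n$. The maximal linked subsets of any set have pairwise disjoint neighborhoods. Hence, for every bad set, one of these subsets is bad.

Apply Lemma \ref{lem:key} with $m=n$ and any vertex $x$. If it does not embed $T$, then it returns a bad set, from which we obtain a bad $Z\in\mathcal Z$. We resample the sides of the vertices in $\Gamma(Z)$ and try again. To bound the number of attempts, we count linked sets by the container method of Sapozhenko \cite{Sapozhenko}.

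\begin{claim}\label{claim:count}
For every $v\in V(G)$ and $g\in\mathbb N$, at most $e^{g/64}$ sets $Z\in\mathcal Z$ satisfy $v\in\Gamma(Z)$ and $|\Gamma(Z)|=g$.
\end{claim}

\begin{proof}
Order such a set $Z$ so that the first vertex is adjacent to $v$ and each later vertex shares a neighbor with an earlier one. Starting with $F=\emptyset$, scan $Z$ in this order, and add a vertex to $F$ if at least $\delta/2$ of its neighbors lie outside the current $\Gamma(F)$. At the end $|F|\le2g/\delta$. Once a vertex has been scanned, it has at least $\delta/2$ neighbors in $\Gamma(F)$. It follows that each member of $F$ other than the first is joined to an earlier member by a walk of length four.

By traversing the resulting tree on $F$, we see that $F$ is determined by a walk of length $8|F|-7$ starting at $v$. So there are at most $(D\delta)^{16g/\delta}$ possibilities for $F$. Given $F$, at most $gD\delta/(\delta/2)=2Dg$ vertices have $\delta/2$ or more neighbors in $\Gamma(F)$, and $Z$ consists of at most $g/d$ of them. This leaves at most $(2eDd)^{g/d}$ possibilities for $Z$. As $\delta\ge d=C\log D$ and $C$ is large, each of the two bounds is at most $e^{g/128}$.
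\end{proof}

Put $\mu(Z)=e^{-|\Gamma(Z)|/32}\le1/2$. By Claim \ref{claim:count}, every vertex $v$ satisfies
\begin{equation}\label{eq:mu}
\sum_{Z\in\mathcal Z:\,v\in\Gamma(Z)}\mu(Z)\le\sum_{g\ge d}e^{-g/64}\le\frac1{128}.
\end{equation}
Whether $Z$ is bad depends only on the vertices of $\Gamma(Z)$. If $|\Gamma(Z)|=g$, then by \eqref{eq:mu} and the inequality $1-a\ge e^{-2a}$ for $0\le a\le1/2$,
\[
\mu(Z)\prod_{Z'\sim Z}(1-\mu(Z'))\ge e^{-g/32}e^{-g/64}\ge2e^{-g/16}.
\]
Together with \eqref{eq:bad}, this verifies the hypothesis of Theorem \ref{thm:MT}. By \eqref{eq:mu}, the expected number of resamplings is at most $2\sum_{Z\in\mathcal Z}\mu(Z)\le v(G)$, as required.

\medskip
\noindent\textbf{Case 2.} $v(G)\le Dn$.

By \eqref{eq:bad}, the probability that some bad set has at least $n$ vertices is at most
\[
\sum_{j=n}^{2n}2(eD)^je^{-dj/16}\le\frac12.
\]
It therefore suffices to find either $T$ or such a set in polynomial time, since in the second event we can repeat with a new partition.

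We maintain a set $W$, initially empty, with $|W|<n$ and $|(\Gamma(W)\cap A)\setminus W|\le C_0|W|$. Apply Lemma \ref{lem:key} to $A\setminus W$ and $B\setminus W$, with $m=n$ and any $x\notin W$. In outcome (i) we are done. In outcome (iii), we have $|Z|\ge n$ and $|\Gamma(Z)\cap B|\le n+C_0|Z|+|W|$, so $Z$ is bad. In outcome (ii), the set $Z$ is disjoint from $W$, and adding it to $W$ preserves the bound on $\Gamma(W)$. If now $|W|\ge n$, then $|W|\le2n$ and $W$ is bad. Otherwise we apply the lemma again. There are at most $n$ applications.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:holes}]
Let $K=2C_0+6$, $m_0=(80K\Delta)^9$ and $C=2Km_0$. After replacing $m$ by $m_0m$, we may assume that $m\ge m_0$ and $v(T)\le n-2Km$.

We first cut $T$ into pieces of decreasing size. Root $T$ at any vertex $v_1$. Given $v_i$, put $n_i=v(T_{v_i})$. If $n_i^{9/10}\le m$, then set $q=i$ and stop. Otherwise descend from $v_i$, always to a child with the largest subtree, and let $v_{i+1}$ be the first vertex whose subtree has at most $n_i/2$ vertices. Then $n_i/(4\Delta)\le n_{i+1}\le n_i/2$. Let $T_q=T_{v_q}$ and $m_q=m$. For $i<q$, obtain $T_i$ from $T_{v_i}$ by deleting the proper descendants of $v_{i+1}$, and let $m_i=\lceil n_i^{9/10}\rceil$. Thus $m_1\ge\dots\ge m_q=m$ and $v(T_i)\le m_i^{10/9}$.

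Write $M_i=m_i+\dots+m_q$. We have
\begin{equation}\label{eq:room}
2Km+n_i\ge v(T_i)+2KM_i\quad\text{for }1\le i\le q.
\end{equation}
Indeed, equality holds for $i=q$. For $i<q$, summing a geometric series gives $M_i\le m+5n_i^{9/10}$. Moreover $n_i^{1/10}>m^{1/9}\ge80K\Delta$, so that $n_i-v(T_i)=n_{i+1}-1\ge10Kn_i^{9/10}$.

In particular $n\ge2KM_1$, and we may fix disjoint sets $A_1,\dots,A_q\subseteq V(G)$ with $|A_i|=Km_i$. We maintain sets $W_1,\dots,W_q$, initially empty, such that
\begin{equation}\label{eq:W}
|(\Gamma(W_i)\cap A_i)\setminus(W_i\cup W_{i+1})|\le C_0|W_i|,
\end{equation}
where $W_{q+1}=\emptyset$. The algorithm works in rounds, and $|W_i|<m_i$ for all $i$ at the start of each round.

A round maps $v_1$ to a vertex outside $W_1\cup A_1\cup\dots\cup A_q$ and then tries to embed $T_1,\dots,T_q$ in turn. When it reaches $T_i$, the set $U_i$ of vertices used so far has size $n_1-n_i+1$ and avoids $A_i\cup\dots\cup A_q$, and the image $x_i$ of $v_i$ lies outside $W_i$. Apply Lemma \ref{lem:key} to $T_i$, $x_i$ and $m_i$ with
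\[
A=A_i\setminus(W_i\cup W_{i+1}),\qquad B=V(G)\setminus(U_i\cup W_i\cup W_{i+1}\cup A_i\cup\dots\cup A_q).
\]
Outcome (i) either completes the embedding of $T$ or gives the same situation for $i+1$.

In outcome (ii), the set $Z$ is disjoint from $W_i$, and we add it to $W_i$. This preserves \eqref{eq:W} for every index. If still $|W_i|<m_i$, we discard the embedding and start a new round. Otherwise $m_i\le|W_i|\le2m_i$, and \eqref{eq:W} gives
\[
|\Gamma(W_i)\cap A_i|+|W_i|+m\le(2C_0+3)m_i+3m_i=|A_i|,
\]
so Fact \ref{fact:hole} yields a hole.

In outcome (iii), we use \eqref{eq:room} to get
\begin{align*}
|B|&\ge(2Km+n_i-1)-2m_i-KM_i\\
&\ge v(T_i)+(2C_0+3)m_i\ge|\Gamma(Z)\cap B|+|Z|+m,
\end{align*}
and again Fact \ref{fact:hole} yields a hole. Every unsuccessful round enlarges some $W_i$, so there are at most $M_1+1\le n$ rounds.
\end{proof}

\section{Embedding with reserves}

\subsection{Reserves}\label{sec:reserves}

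Throughout this section, $G$ is a graph and $T$ is a rooted tree with $\Delta(T)\le\Delta$. Let $t\ge4$ and $b\ge1$ be integers, let $\kappa\ge\max\{\Delta,4^{t^2}\}$ be an even integer, and put
\[
k=4^t\kappa,\qquad y=\kappa^b,\qquad r=\frac{y^t}2,\qquad w=\frac{y^{t-3}}2.
\]
We assume that
\begin{equation}\label{eq:y}
y\ge4(\log_2v(T)+1).
\end{equation}

\begin{definition}
A \emph{reserve} at $x$ is a tree $R\subseteq G$ of depth $tb$, rooted at $x$, such that for $1\le i\le t$ every vertex with depth in $[(i-1)b,ib)$ has exactly $4^i\kappa$ children. The arcs from these vertices to their children form the \emph{$i$-th block} of $R$. The \emph{core} of $R$ is the set of its non-root vertices of depth at most $(t-3)b$.
\end{definition}

A vertex of $T$ is a \emph{head} if its depth is divisible by $b$, and the \emph{successors} of a head are its descendants at distance $b$. We embed $T$ with the help of a stack of heads. At first only the root is embedded, and it is the only head on the stack. The \emph{step} at the top head $v$ removes $v$ from the stack, embeds all its descendants within distance $b$, and puts its successors on the stack, those with smaller subtrees nearer the top. When the stack is empty, all of $T$ is embedded.

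At any point, let $\varphi$ be the partial embedding and let $U$ be its image. We call the vertices of $U$ \emph{used}. A \emph{state} consists of $\varphi$, the stack, and a reserve $R_v$ at $\varphi(v)$ for each head $v$ on the stack, such that
\begin{itemize}
\item[(S1)] the core of $R_v$ contains no used vertex;
\item[(S2)] if $u$ is above $v$ on the stack, then $R_u$ is disjoint from the core of $R_v$.
\end{itemize}
Reserves may overlap in all other ways.

\begin{fact}\label{fact:stack}
The stack holds at most $y^2/4$ heads, and the cores of their reserves have at most $r$ vertices in total.
\end{fact}

\begin{proof}
Suppose that the last step was made at $v$. Each head on the stack is a successor of $v$ or of some proper ancestor $p$ of $v$. In the second case, the successor $p'$ of $p$ on the path to $v$ was processed before another successor of $p$, so $v(T_{p'})\le v(T_p)/2$. There are at most $\log_2v(T)$ such heads $p$. By \eqref{eq:y}, the stack has size at most $\Delta^b(\log_2v(T)+1)\le y^2/4$, and this bound also holds before the first step. Finally, a core has at most $2k^{(t-3)b}=2\cdot4^{t(t-3)b}y^{t-3}\le2y^{t-2}$ vertices.
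\end{proof}

The next lemma starts the process and carries out its steps. Its proof is given in Section \ref{sec:extension}.

\begin{lemma}[Extension Lemma]\label{lem:extension}
Let $H$ be a spanning subdigraph of $G$. Each of the following can be done deterministically in time polynomial in $v(G)+v(T)+y^{t+3}$.
\begin{enumerate}
\item If no arc of $H$ ends at $x$, find either a reserve at $x$ in $H$, or a set $Z$ with $1\le|Z|\le y^{t+3}$ and $|\Gamma_H(Z)|\le32k|Z|$.
\item Suppose that a state with top head $v$ is given, that at most $w$ non-root vertices of $R_v$ are used, and that no arc of $H$ ends in $U$. Either find a set $Z$ with $r\le|Z|\le y^{t+3}$ and $|\Gamma_H(Z)|\le34k|Z|$, or make the step at $v$ and reach a new state. In the latter case the new edges of $T$ are mapped into the first block of $R_v$, the other old reserves are unchanged, and every successor $u$ of $v$ satisfies:
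\begin{itemize}
\item[\rm(a)] immediately after the step, no non-root vertex of $R_u$ is used;
\item[\rm(b)] for $i<t$, the $i$-th block of $R_u$ lies in the $(i+1)$-th block of $R_v$, and the last block of $R_u$ lies in $H$.
\end{itemize}
\end{enumerate}
\end{lemma}

\subsection{Proof of Theorem \ref{thm:general}}\label{sec:general}

\begin{proof}[Proof of Theorem \ref{thm:general}]
We may assume that $\varepsilon\le1$. Choose $t\ge4$ with $\frac{t+3}{t-3}<1+\varepsilon$, and let $\kappa=4^{t^2}\Delta$ and $C=36\cdot4^{t^2+t}$, so that $C\Delta=36k$. Let $b$ be the least positive integer with $y^{t-3}\ge2n$. Then $r\ge w\ge n$. For large $n$, inequality \eqref{eq:y} holds and
\[
y^{t+3}\le\kappa^{t+3}(2n)^{\frac{t+3}{t-3}}\le n^{1+\varepsilon}.
\]

Map the root to $x$ and apply Lemma \ref{lem:extension} repeatedly, always letting $H$ consist of the arcs of $G$ that end outside $U$. The hypothesis of its second part holds since $|U|\le n\le w$. If no set is returned, then $T$ is embedded after at most $n$ steps. If a set $Z$ is returned, then $|U|\le|Z|$, because $|U|=1$ at the start and $|Z|\ge r\ge n$ afterwards. Hence $|Z|\le n^{1+\varepsilon}$ and $|\Gamma_G(Z)|\le34k|Z|+|U|<C\Delta|Z|$.
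\end{proof}

\subsection{Proof of Lemma \ref{lem:key}}\label{sec:key}

\begin{proof}[Proof of Lemma \ref{lem:key}]
We may assume that $V(G)=A\cup B\cup\{x\}$. Let $t=14$, $\kappa=4^{196}\Delta^{36}$ and $C_0=\kappa^{289}$, and note that $C_0\ge71k$. Let $b$ be the largest integer with $y^{17}\le m$. Since $m\ge C_0$, we have $b\ge17$, and so
\[
y^{t+3}\le m<(\kappa y)^{17}\le y^{18},\qquad v(T)\le y^{20},\qquad r=\frac{y^{14}}2,\qquad w=\frac{y^{11}}2.
\]
In particular, \eqref{eq:y} holds.

Call a head $u$ \emph{large} if $v(T_u)\ge w/\Delta^b$. A \emph{fork} is a head with at least two large successors. The large heads with no large successor have disjoint subtrees, and they are at least as numerous as the forks. Hence there are at most $v(T)\Delta^b/w\le2y^9\Delta^b$ forks. A head is \emph{special} if it is a fork or one of the $t-1$ nearest heads that are proper ancestors of a fork. All other heads are \emph{ordinary}. There are at most $28y^9\Delta^b$ special heads.

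We maintain a set $Y$, initially empty, such that
\begin{equation}\label{eq:Y}
|(\Gamma(Y)\cap B)\setminus(U\cup Y)|\le68k|Y|.
\end{equation}
This inequality is preserved when $U$ grows. We continue only while $|Y|<m$.

Whenever $Y$ changes, we prepare routes out of it as follows. Apply Fact \ref{fact:hall} to $Y$ and $A$ with $d=71k$. Unless this gives outcome (ii), we obtain disjoint sets $\Sigma(z)\subseteq\Gamma(z)\cap A$ of size $71k$ for $z\in Y$. Put $Y_0=Y$ and
\[
Y_{i+1}=\{z\in Y_i:\ |\Sigma(z)\cap Y_i|>k\}.
\]
By disjointness, $|Y_{i+1}|\le|Y_i|/k$, so $Y_{18b}=\emptyset$. For $z\in Y_i\setminus Y_{i+1}$, let $\sigma(z)=\Sigma(z)\setminus Y_i$. The sets $\sigma(z)$ are disjoint and have size at least $70k$. The index $i$ strictly decreases when we move from $z$ to a vertex of $\sigma(z)\cap Y$. Consequently,
\begin{equation}\label{eq:escape}
\text{if $z_1,\dots,z_j\in Y$ and $z_{i+1}\in\sigma(z_i)$ for all $i<j$, then $j\le18b$.}
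\end{equation}

Map the root of $T$ to $x$, and apply the first part of Lemma \ref{lem:extension} to the arcs that end in $A\setminus\{x\}$. This gives either outcome (ii) or a reserve with all non-root vertices in $A$. We then attempt the steps in order, using the second part of the lemma. At a special head, $H$ consists of the arcs that end in $A\setminus U$. At an ordinary head, $H$ consists of the arcs $zz'$ of $G$ with $z'\notin U$ such that
\begin{equation}\label{eq:H}
z\in Y\text{ and }z'\in\sigma(z),\qquad\text{or}\qquad z\notin Y\text{ and }z'\in B\setminus Y.
\end{equation}
The set $Y$ will change only after an unsuccessful attempt. Before treating such attempts, we check that the lemma applies.

\begin{claim}\label{claim:A}
As long as $Y$ has changed at most $4y^4$ times, we have $|U\cap A|\le w$, and at most $w$ non-root vertices of the reserve of the top head are used.
\end{claim}

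\begin{proof}
Mark the root, all special heads, and all heads that were on the stack during a change of $Y$. By Fact \ref{fact:stack}, at most $1+28y^9\Delta^b+y^6\le30y^9\Delta^b$ heads are marked. We show that each embedded vertex $a$ with $\varphi(a)\in A$ is marked or has a marked ancestor within distance $35b$. This will give
\[
|U\cap A|\le30y^9\Delta^b\cdot2\Delta^{35b}\le60y^{10}\le w.
\]

Suppose that $a$ is a counterexample. Its depth exceeds $35b$. Consider the last $18b+1$ edges of the path from the root to $a$. By Lemma \ref{lem:extension}(b), the edges embedded in the step at a head of depth at least $tb$ lie in the digraph $H$ that was used at its ancestor at distance $tb$. For our edges, these ancestors are consecutive heads on the path, all within distance $18b+1+(t+1)b\le35b$ of $a$. They are unmarked, and hence ordinary. Each of them stayed on the stack from the step at the preceding head until its own step, so the same $Y$ and $\sigma$ were used for all of them.

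Thus the images of all $18b+1$ edges satisfy \eqref{eq:H} for a single choice of $Y$ and $\sigma$. By \eqref{eq:H}, an arc that ends in $A\cup Y$ starts in $Y$. Going backwards from $\varphi(a)\in A$, we find that all $18b+1$ arcs start in $Y$. This contradicts \eqref{eq:escape}.

Now let $v$ be the top head. The second assertion is clear if $v$ is the root, so let $v$ be a successor of $p$. If $p$ is not a fork, then no successor of $p$ processed before $v$ is large. At most $w$ vertices have therefore been embedded since the step at $p$, and the assertion follows from Lemma \ref{lem:extension}(a). If $p$ is a fork, then by Lemma \ref{lem:extension}(b) each block of $R_v$ comes from a step at a special head or from the initial reserve. All non-root vertices of $R_v$ then lie in $A$, and the assertion follows from $|U\cap A|\le w$.
\end{proof}

Suppose that an attempt returns a set $Z$. Then $r\le|Z|\le m$ and $|\Gamma_H(Z)|\le34k|Z|$, while $|U\cap A|\le w\le|Z|$. If the head is special, then $|\Gamma(Z)\cap A|\le35k|Z|$, and we have outcome (ii). If it is ordinary, then
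\[
70k|Z\cap Y|\le|\Gamma_H(Z)|+|U\cap A|\le35k|Z|.
\]
So $Z'=Z\setminus Y$ has size at least $|Z|/2\ge r/2$, and by \eqref{eq:H},
\[
|(\Gamma(Z')\cap B)\setminus(U\cup Y)|\le|\Gamma_H(Z)|\le68k|Z'|.
\]
We add $Z'$ to $Y$, which preserves \eqref{eq:Y}. If now $|Y|\ge m$, then $|Y|\le2m$ and $|\Gamma(Y)\cap B|\le v(T)+69k|Y|$, so $Y$ gives outcome (iii). Otherwise we recompute $\sigma$ and attempt the same step again.

While $|Y|<m$, there have been at most $2m/r\le4y^4$ changes of $Y$. Hence, by induction, Claim \ref{claim:A} applies at every attempt. After at most $v(T)+4y^4+1$ attempts, we have either stopped with outcome (ii) or (iii), or embedded all of $T$ as in (i).
\end{proof}

\subsection{Extending a reserve}\label{sec:extension}

\subsubsection{Shallow forests}

Let $H$ be a digraph and $X\subseteq V(H)$. Take $|X|$ disjoint complete $k$-ary trees of depth $h$. A \emph{$(k,h)$-forest on $X$} is a map from their union to $H$ that sends arcs to arcs, sends the roots bijectively onto $X$, and is injective on the non-root vertices. Its \emph{body} is the image of the non-root vertices. The body is allowed to meet $X$.

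\begin{lemma}\label{lem:forest}
Let $k\ge2$ and $h\ge1$ be integers, let $H$ be a digraph, let $X\subseteq V(H)$, and let $\mathcal P$ be a family of disjoint pairs of vertices. Put $s=|X|(16k)^h$. Deterministically and in time polynomial in $v(H)+s$, one can find either a $(k,h)$-forest on $X$ whose body contains no pair of $\mathcal P$, or a set $Z$ with $1\le|Z|\le s$ and $|\Gamma_H(Z)|\le32k|Z|$.
\end{lemma}

We postpone the proof to Section \ref{sec:forest}. The usual procedure of deleting non-expanding sets gives a version in which $Z$ is large.

\begin{corollary}\label{cor:forest}
In the setting of Lemma \ref{lem:forest}, let $r\in\mathbb N$. In time polynomial in $v(H)+s$, one can find either such a forest on a set $X'\subseteq X$ with $|X\setminus X'|<r$, or a set $Z$ with $r\le|Z|\le r+s$ and $|\Gamma_H(Z)|\le33k|Z|$.
\end{corollary}

\begin{proof}
Start with $Z=\emptyset$. While $|Z|<r$, apply Lemma \ref{lem:forest} to $H-Z$, the set $X\setminus Z$ and the pairs that avoid $Z$. If it returns a forest, we are done. If it returns a set, add this set to $Z$. Throughout, $|\Gamma_H(Z)\setminus Z|\le32k|Z|$.
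\end{proof}

\subsubsection{Proof of Lemma \ref{lem:extension}}

\begin{proof}[Proof of Lemma \ref{lem:extension}]
For the first part, apply Lemma \ref{lem:forest} with $X=\{x\}$, $h=tb$ and $\mathcal P=\emptyset$. Here $s=4^{(t^2+2t)b}y^t\le y^{t+2}$. Since no arc ends at $x$, a forest on $\{x\}$ is a copy of the complete $k$-ary tree of depth $tb$, and this contains a reserve.

For the second part, let $F$ be the union of the cores of the reserves of the heads below $v$ on the stack. By Fact \ref{fact:stack}, $|F|\le r$. Obtain $H'$ from $H$ by deleting the arcs that end in $F$. Let $X$ be the set of vertices of depth $tb$ in $R_v$, and form $\mathcal P$ by splitting the children of each vertex of $R_v$ into pairs. Apply Corollary \ref{cor:forest} to $H'$ with $h=b$. We have
\[
s\le k^{tb}(16k)^b=4^{(t^2+t+2)b}y^{t+1}\le y^{t+3}/4.
\]
If a set $Z$ is returned, then $r\le|Z|\le y^{t+3}$ and $|\Gamma_H(Z)|\le33k|Z|+|F|\le34k|Z|$, as required.

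Otherwise we have a $(k,b)$-forest on some $X'\subseteq X$ with $|X\setminus X'|<r$. Its body $S$ avoids $U\cup F$ and contains at most half of the children of each vertex of $R_v$. Let $Q$ consist of $X\setminus X'$ and the used non-root vertices of $R_v$.

\begin{claim}\label{claim:prune}
The tree $R_v$ has a subtree $R'$ with the same root, disjoint from $Q\cup S$, in which for $1\le i\le t$ every vertex with depth in $[(i-1)b,ib)$ has exactly $4^{i-1}\kappa$ children.
\end{claim}

\begin{proof}
Give each vertex of depth $j$ the weight $\kappa^{-j}$. By (S1), the total weight of $Q$ is less than $ry^{-t}+wy^{-(t-3)}=1$. Working upwards from the leaves, call a vertex \emph{lost} if it belongs to $Q$ or has at least $\kappa$ lost children. By induction, the vertices of $Q$ in the subtree of a lost vertex of depth $j$ have total weight at least $\kappa^{-j}$. So the root is not lost. It is also outside $S$, since it is used.

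A vertex with depth in $[(i-1)b,ib)$ that is not lost has at least $\frac12\cdot4^i\kappa-\kappa\ge4^{i-1}\kappa$ children that are neither lost nor in $S$. We can thus choose $R'$ greedily from the root.
\end{proof}

All vertices of depth $tb$ in $R'$ lie in $X'$. Attach to each of them its tree from the forest. Since $R'$ avoids $S$, the result is a tree $R''\subseteq G$ of depth $(t+1)b$. None of its non-root vertices is used, and it avoids $F$ by (S2) and the choice of $H'$.

As $\kappa\ge\Delta$, we can embed the descendants of $v$ within distance $b$ into the first $b$ levels of $R''$, preserving depth. For each successor $u$ of $v$, let $R_u$ be the subtree of $R''$ formed by $\varphi(u)$ and its descendants. By Claim \ref{claim:prune}, this is a reserve, and it satisfies (a) and (b). The new reserves are pairwise disjoint, and both they and the newly used vertices avoid $F$. Hence (S1) and (S2) still hold.
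\end{proof}

\subsubsection{Proof of Lemma \ref{lem:forest}}\label{sec:forest}

\begin{proof}[Proof of Lemma \ref{lem:forest}]
We may assume that $X\ne\emptyset$. Let $g$ be the integer with $8k\le2^g<16k$, and put $L=gh+1$. Partition $V(H)$ into \emph{cells}, namely the pairs of $\mathcal P$ and the remaining single vertices. Each cell has a \emph{level}, initially zero, and a vertex has the level of its cell.

The \emph{agents} are the vertices of $H$, together with a new copy $x^*$ of each $x\in X$. The copy $x^*$ has the same out-neighbors as $x$ and the fixed level $L$. We denote levels by $\ell$. An agent is \emph{active} if its level exceeds $g$, and each active agent owns $k$ tokens, which are initially unplaced. We perform the following operations for as long as possible.
\begin{itemize}
\item \emph{Push.} If an active agent has an unplaced token, place it on an out-neighbor of minimum level. Any token that was in the cell of this vertex becomes unplaced, and the level of the cell increases by one.
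\item \emph{Raise.} If a token of an agent $u$ lies in a cell $c$ with $\ell(c)<\ell(u)-g$, increase $\ell(c)$ by one.
\end{itemize}
Levels never decrease. A cell holds exactly one token if its level is positive, and none otherwise. By considering the last operation performed on a cell $c$ that holds a token of $u$, we see that
\begin{equation}\label{eq:token}
\ell(u)\ge\ell(c)+g,\quad\text{or all out-neighbors of $u$ have level at least }\ell(c)-1.
\end{equation}

For $j\ge1$, let $s_j$ be the number of cells of level at least $j$. Let $Z_j$ be the set of vertices $z$ such that $z$ or $z^*$ is active and all out-neighbors of $z$ have level at least $j$. At the start and after each operation, we test whether some nonempty $Z_j$ satisfies $|\Gamma_H(Z_j)|\le32k|Z_j|$, and if so we stop and return it. It suffices to test values of $j$ up to one more than the largest level.

Consider a moment at which the test finds no such set. Then every active agent has an out-neighbor, so a push is possible whenever a token is unplaced. Also, $|\Gamma_H(Z_j)|\le2s_j$ implies that $|Z_j|\le s_j/(16k)$.

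\begin{claim}\label{claim:potential}
At every such moment, $\Psi:=\sum_{j\ge1}2^js_j$ is at most $s$.
\end{claim}

\begin{proof}
We count the cells of level at least $j$ according to the owners of their tokens. For $j=1$, each owner is active and so has level at least $j+g$. For $j\ge2$, by \eqref{eq:token}, each owner has level at least $j+g$, or is a vertex of $Z_{j-1}$ or a copy of one. The agents of the latter kind own at most $2k|Z_{j-1}|\le s_{j-1}/8$ tokens. Setting $s_0=0$, we obtain
\[
s_j\le k|X|\,\mathbf 1_{\{j\le L-g\}}+2ks_{j+g}+\frac{s_{j-1}}8\qquad\text{for all }j\ge1.
\]
Multiply by $2^j$ and sum. Since $k2^{-g}\le1/8$, this gives
\[
\Psi\le k|X|2^{L-g+1}+2k2^{-g}\Psi+\frac\Psi4\le|X|2^{L-2}+\frac\Psi2.
\]
Therefore $\Psi\le|X|2^{gh}\le s$.
\end{proof}

Each operation increases $\sum_js_j$ by exactly one. By Claim \ref{claim:potential}, the process therefore stops after at most $s/2+1$ operations. If it returns a set $Z_j$, then, as $g\ge4$ and $s\ge32|X|\ge32$,
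\[
|Z_j|\le|X|+2s_{g+1}\le\frac s{32}+\frac{s+2}{g+1}\le s.
\]

Otherwise it stops because no operation is available. Then all tokens are placed, and each token of an agent $u$ lies on a vertex of level at least $\ell(u)-g$. We read off the forest one depth at a time. The children of the root mapped to $x$ go to the positions of the $k$ tokens of $x^*$. The children of a non-root vertex mapped to $z$ go to the positions of the $k$ tokens of $z$. This is possible up to depth $h$, because the image of a vertex of depth $i$, with $1\le i<h$, has level at least $L-ig>g$ and is active.

It remains to check that distinct non-root vertices are mapped into distinct cells. If not, choose a counterexample with the smallest sum of depths. A cell holds only one token, so both vertices correspond to the same token. If its owner is a copy $x^*$, then both are children of the same root. If its owner is a vertex of $H$, then their parents are non-root vertices with the same image, and so coincide by minimality. In either case the two vertices are siblings, which is impossible since siblings correspond to different tokens. Thus we have a $(k,h)$-forest on $X$ whose body contains no pair of $\mathcal P$.
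\end{proof}

\end{document}
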